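\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{conjecture}[mainthm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\title[The L'vov-Kaplansky conjecture in prime size]{The L'vov-Kaplansky conjecture for matrices of prime size holds up to two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

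\begin{abstract}
The L'vov-Kaplansky conjecture predicts that a noncentral multilinear polynomial attains either all traceless $n\times n$ matrices or all $n\times n$ matrices. Let $n$ be prime and let the field be algebraically closed of characteristic $0$. We prove that such a polynomial, whatever its degree and coefficients, attains every matrix modulo the two-dimensional space spanned by the identity and one diagonal matrix unit. If its values are traceless, one dimension is enough.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{multilinear polynomial} of degree $m$ over a field $K$ is an element
$$f=\sum_{\sigma\in S_m}\lambda_\sigma X_{\sigma(1)}\cdots X_{\sigma(m)},\qquad \lambda_\sigma\in K,$$
of the free algebra $K\langle X_1,\ldots,X_m\rangle$. We write $f(M_n(K))$ for the set of its values on $n\times n$ matrices and call this set the \emph{image} of $f$. We say that $f$ is \emph{noncentral} on $M_n(K)$ if some value is not a scalar matrix, and \emph{traceless} on $M_n(K)$ if all values lie in ${\rm sl}_n(K)$. The main open problem about these images is the following \cite[Question 1.98]{Dn}.

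\begin{conjecture}[L'vov-Kaplansky]
For every multilinear polynomial $f$ over $K$ and every $n$, the set $f(M_n(K))$ is a linear subspace of $M_n(K)$.
\end{conjecture}

In characteristic $0$ the values of a noncentral polynomial span ${\rm sl}_n(K)$ or $M_n(K)$ \cite{BK}. The conjecture therefore asks whether $f(A_1,\ldots,A_m)=A$ can be solved for every $A$ that is not ruled out by its trace.

Much is known when the degree is small compared with $n$. Mesyan \cite{Me} showed that nonzero multilinear polynomials of degree three attain all traceless complex matrices. Dykema and Klep \cite{DK} proved the conjecture over $\C$ in degree three when $n$ is even or less than $17$, and Vitas \cite{Vi} removed the restriction on $n$. Vitas \cite{Vi2} has since proved that for every $m$ there is an $N_m$ such that the conjecture holds over $\C$ in degree $m$ for all $n\geq N_m$.

Far less is known when $n$ is fixed and the degree is arbitrary. Kanel-Belov, Malev, and Rowen settled $n=2$ over quadratically closed fields \cite{KBMR}. For $n=3$ they gave a list of possible images \cite{KBMR2}. It includes unspecified dense sets, as well as the cone of traceless matrices with scalar cube. For general $n$ they proved that a noncentral multilinear polynomial has a value whose minimal polynomial has degree $n$, and that no power of it is central if $n>3$ \cite{KBMR3}. Lie polynomials that are not identities of ${\rm sl}_2$ have dense image in ${\rm sl}_n$, by a theorem of Bandman, Gordeev, Kunyavski\u\i, and Plotkin \cite{BGKP}. The surveys \cite{KBMRY,BM} contain further references. Results on the density or the dimension of an image do not tell us whether a \emph{given} matrix is a value.

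Our main result concerns every given matrix, and it puts no restriction on the degree or on the coefficients. We denote the identity matrix by $I$ and the first diagonal matrix unit by $E$.

\begin{mainthm}\label{main}
Let $K$ be an algebraically closed field of characteristic $0$, let $p$ be a prime, and let $f$ be a multilinear polynomial over $K$ that is noncentral on $M_p(K)$.
\begin{enumerate}[label=(\alph*)]
\item For every $A\in M_p(K)$ there are $\alpha,\beta\in K$ such that
$$A+\alpha I+\beta E\in f(M_p(K)).$$
\item If $f$ is traceless on $M_p(K)$, then for every $A\in{\rm sl}_p(K)$ there is an $\alpha\in K$ such that
$$A+\alpha(I-pE)\in f(M_p(K)).$$
\item Every three-dimensional subspace of $M_p(K)$ contains a nonzero value of $f$. If $f$ is traceless on $M_p(K)$, then so does every two-dimensional subspace of ${\rm sl}_p(K)$.
\end{enumerate}
\end{mainthm}

Thus the same $p^2-2$ of the $p^2$ scalar equations in $f(A_1,\ldots,A_m)=A$ can always be solved. In particular, all off-diagonal entries of a value can be prescribed, and every matrix of size $p-1$ is, up to adding a scalar, a direct summand of a value. Part (b) covers all multilinear Lie polynomials of degree at least two that are not identities of ${\rm sl}_p(K)$, including those that vanish on ${\rm sl}_2(K)$.

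Theorem \ref{main} falls short of the conjecture, which would allow $\alpha=\beta=0$ whenever the trace permits it, and would replace the subspaces in (c) by lines. We obtain this only under an additional hypothesis (Theorem \ref{exact}). For $p=3$, removing the parameter in (b) would in particular exclude the exceptional cone in the list of \cite{KBMR2}.

Let us outline the proof. In \cite{DK,Vi,Vi2} all variables but one are fixed, and a linear system is solved for the remaining one. We use intersection theory instead. The polynomial $f$ defines a rational map on a product of $m$ projective spaces, whose hyperplane classes we denote by $h_1,\ldots,h_m$. If its nonzero values avoid a subspace of codimension $r$, then $(h_1+\cdots+h_m)^r$ is a combination of classes of subvarieties on which $f$ vanishes. To rule this out we reduce modulo $p$. The matrix algebra then becomes an algebra of differential operators, and $f$ has a principal symbol
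$$\ov F\colon B^{\otimes m}\to B,\qquad B=k[t,s]/(t^p,s^p),$$
where $k$ is the residue field. The derivation
$$D=\partial_t+\varepsilon\, t^{p-1}\partial_s$$
arranges all $p^2$ monomials of $B$ in a single chain. We show that if $Q(h_1,\ldots,h_m)$ is the class of one of the subvarieties above, then
$$\ov F\circ Q(D_1,\ldots,D_m)\equiv0\pmod{\varepsilon^p},$$
where $D_i$ is $D$ acting on the $i$-th factor. On the other hand,
$$\ov F\circ(D_1+\cdots+D_m)^r=D^r\circ\ov F,$$
and this is nonzero if the image of $\ov F$ contains a long enough piece of the chain. When we work modulo scalars, the image always contains the chain without its two ends. The two ends correspond to the two parameters in Theorem \ref{main}.

The idea of evaluating cohomology classes on a vector field goes back to Carrell and Lieberman \cite{CL}, although we do not use their results. We work with multidegrees, for which we refer to \cite[Chapter 8]{MS}. The cyclic grading of the matrix algebra, which plays a role below, also underlies the arguments of \cite{KBMR2,DK,Vi}.

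Section \ref{key sec} takes place in characteristic $p$ and leads to the congruence above. In Section \ref{thm sec} we return to characteristic $0$ and prove Theorem \ref{main}.

\section{Key Proposition}\label{key sec}

In this section $k$ is an algebraically closed field of odd characteristic $p$. Let $R$ be the algebra of linear operators on $k[x]/(x^p-1)$. We identify it with $M_p(k)$ by means of the basis $1,x,\ldots,x^{p-1}$. Put $\partial=d/dx$ and $t=x-1$. It is classical that $R$ is generated by $t$ and $\partial$ with the defining relations
\begin{equation}\label{weyl}
[\partial,t]=1,\qquad t^p=\partial^p=0,
\end{equation}
and that the operators $x^a\partial^b$ with $0\leq a,b<p$ form a basis. The $\Z/p$-grading of $R$ in which the $(i,l)$ matrix unit has degree $i-l$ will be called the \emph{cyclic grading}. The operator $x^a\partial^b$ has cyclic degree $a-b$. Its trace is $0$ unless $a=b=p-1$, in which case it is $-1$.

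We filter $R$ and $R/k$ by the order of differential operators. The associated graded algebra of $R$ is
$$B=k[x,s]/(x^p-1,s^p)=k[t,s]/(t^p,s^p),$$
where $s$ is the symbol of $\partial$, and the associated graded space of $R/k$ is $B/k$. The commutator induces the bracket
$$\{g,g'\}=\partial_sg\,\partial_tg'-\partial_tg\,\partial_sg'.$$
If $X$ is an operator on $B$, we write $X_i$ for its action on the $i$-th factor of $B^{\otimes m}$, and we put $X_\Sigma=X_1+\cdots+X_m$.

Let $(W,\ov W)$ be either $(R,B)$ or $(R/k,B/k)$. We fix a nonzero multilinear map $F\colon R^m\to W$ that is \emph{equivariant}. By this we mean that
\begin{align*}
F(gy_1g^{-1},\ldots,gy_mg^{-1})&=gF(y_1,\ldots,y_m)g^{-1},\\
\sum_{i=1}^mF(y_1,\ldots,[w,y_i],\ldots,y_m)&=[w,F(y_1,\ldots,y_m)]
\end{align*}
for all invertible $g\in R$ and all $w\in R$. Let $j\in\Z$ be the minimum of
$$b_1+\cdots+b_m-\ord F(x^{a_1}\partial^{b_1},\ldots,x^{a_m}\partial^{b_m})$$
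over the tuples of basis vectors at which $F$ is nonzero. If each $y_i$ has order at most $b_i$, then $F(y_1,\ldots,y_m)$ has order at most $\sum b_i-j$. Passing to associated graded spaces gives a nonzero linear map
$$\ov F\colon B^{\otimes m}\to\ov W$$
which lowers the degree in $s$ by exactly $j$. We call it the \emph{symbol} of $F$.

\begin{lemma}\label{symbol}
The symbol has the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $\ov F\circ X_\Sigma=X\circ\ov F$ if $X=\{g,\cdot\,\}$ with $g\in B$, and also if $X=\varphi(t)\partial_s$ with $\varphi\in k[t]$.
\item The map $\ov F$ lowers the degree in $t$ by exactly $j$. In particular, $\im\ov F$ is spanned by monomials $t^as^b$.
\item If $W=R/k$, or if $W=R$ and $\im\ov F\not\subseteq k$, then $t^{p-2}s^{p-1}\in\im\ov F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w$ has order $c$ and symbol $g$, then $[w,\cdot\,]$ raises the order by at most $c-1$ and induces $\{g,\cdot\,\}$. Taking symbols in the second equivariance identity gives the first claim. This claim covers $\partial_t$ and all $t^a\partial_s$ with $a\leq p-2$.

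To obtain $t^{p-1}\partial_s$, let $\psi=1+t^{p-1}$. By Jacobson's formula,
$$(\partial+\psi)^p=\partial^p+\psi^p+\psi^{(p-1)}=1+(p-1)!=0.$$
Hence $t\mapsto t$, $\partial\mapsto\partial+\psi$ preserves \eqref{weyl} and defines an automorphism $\gamma$ of $R$. It is inner, so $F$ commutes with it. The map $\gamma-1$ lowers the order by at least one and induces $\psi\partial_s$. Expand the left side of
$$F(\gamma y_1,\ldots,\gamma y_m)-F(y_1,\ldots,y_m)=(\gamma-1)F(y_1,\ldots,y_m)$$
by writing $\gamma y_i=y_i+(\gamma-1)y_i$, where $y_i$ has order at most $b_i$. The terms that contain $\gamma-1$ more than once have order at most $\sum b_i-j-2$. Comparing the parts of order $\sum b_i-j-1$ proves the claim for $\psi\partial_s$, and hence for $t^{p-1}\partial_s$.

(b) For $\lambda\in k^\times$, the automorphism $t\mapsto\lambda t$, $\partial\mapsto\lambda^{-1}\partial$ preserves the filtration and multiplies $t^as^b$ by $\lambda^{a-b}$. So $\ov F$ preserves the difference of the degrees in $t$ and in $s$.

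(c) By (b), the image contains a nonconstant monomial, and by (a) it is closed under brackets with $B$. Differentiating, we see that it contains $t$ or $s$. It remains to note that $\{s^2,t\}=2s$ and $\{t^{p-1}s^{p-1},s\}=t^{p-2}s^{p-1}$.
\end{proof}

We next recall what we need from \cite[Chapter 8]{MS}. Let a polynomial ring over a field be positively graded by $\Z^d$, and let $M$ be a finitely generated graded module. Then $M$ has a finite graded free resolution. The alternating sum of the monomials $q^{\deg e}$, over the basis elements $e$ of such a resolution, is a Laurent polynomial $\KK_M(q_1,\ldots,q_d)$ with integer coefficients. It is the numerator of the Hilbert series of $M$. If the support of $M$ has codimension $r$, then the power series $\KK_M(1-h_1,\ldots,1-h_d)$ has no terms of degree less than $r$. Its part of degree $r$ is the \emph{multidegree} of $M$.

Let $S$ be the ring of polynomial functions on $R^m$. It is the polynomial ring in the coordinates $Y_{iab}$, where $Y_{iab}$ is the coefficient of $x^a\partial^b$ in the $i$-th argument. An ideal is \emph{multihomogeneous} if it is homogeneous in each of the $m$ arguments. For such an ideal $\mathfrak a$ we denote by $\CC_{\mathfrak a}\in\Z[h_1,\ldots,h_m]$ the multidegree of $S/\mathfrak a$. By the \emph{coordinate point} $(a_i,b_i)_i$ we mean the tuple $(x^{a_1}\partial^{b_1},\ldots,x^{a_m}\partial^{b_m})$.

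\begin{lemma}\label{vanishing}
Let $\mathfrak b\subseteq S$ be a multihomogeneous ideal of codimension $r$. Assume that it is also homogeneous for the grading by $\Z/p\times\Z$ in which $Y_{iab}$ has degree $(a,b)$. Then there is a form $Q\in\Z[h_1,\ldots,h_m,u,v]$ of degree $r$ such that $Q(h,0,0)=\CC_{\mathfrak b}(h)$ and
\begin{equation}\label{Q zero}
Q(a_1u+b_1v,\ldots,a_mu+b_mv,u,v)\equiv0\pmod p
\end{equation}
for every coordinate point $(a_i,b_i)_i$ outside the zero set of $\mathfrak b$.
\end{lemma}

\begin{proof}
Adjoin a variable $z$, and grade $S[z]$ by $\Z^m\times\Z^2$ with
$$\deg Y_{iab}=(e_i,-a,-b),\qquad\deg z=(0,p,0),$$
where $e_i$ is the $i$-th unit vector. This grading is positive. Let $\mathfrak c$ be the ideal generated by all homogeneous $g\in S[z]$ with $g|_{z=1}\in\mathfrak b$, and put $M=S[z]/\mathfrak c$. The homogeneity assumptions give $M/(z-1)M=S/\mathfrak b$.

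The element $z$ is a nonzerodivisor on $M$ by the definition of $\mathfrak c$. So is $z-1$, since $M$ is graded and $\deg z\neq0$. No component of the zero set of $\mathfrak c$ lies in $z=0$, and its fibres over the nonzero values of $z$ are permuted transitively by the torus that defines the grading. Thus $\mathfrak c$ has codimension $r$.

Write $\KK_M=\KK(q_1,\ldots,q_m,U,V)$, and let $Q$ be the multidegree of $M$, that is, the part of degree $r$ of $\KK(1-h,1-u,1-v)$. Setting $z=1$ in a graded free resolution of $M$ gives a free resolution of $S/\mathfrak b$. Hence $Q(h,0,0)=\CC_{\mathfrak b}(h)$.

Now evaluate this resolution at $z=1$ and at a coordinate point $(a_i,b_i)_i$ outside the zero set of $\mathfrak b$. The point lies outside the support of $M$, so we get an exact complex of vector spaces. This complex is still graded by the quotient of $\Z^m\times\Z^2$ by the degrees of the variables that were set to $1$, and the quotient is $\Z/p\times\Z$. Its graded Euler characteristic vanishes, which means that
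$$\KK(U^{a_1}V^{b_1},\ldots,U^{a_m}V^{b_m},U,V)=(1-U^p)\,G(U,V)$$
for a Laurent polynomial $G$ with integer coefficients. Substitute $U=1-u$ and $V=1-v$. The left side has no terms of degree less than $r$, and its part of degree $r$ is the form in \eqref{Q zero}. The lowest term of $1-(1-u)^p$ is $pu$. So the lowest nonzero homogeneous part of the right side, if there is one, is divisible by $p$. This proves \eqref{Q zero}.
\end{proof}

Let $\varepsilon$ be an indeterminate, and put
$$\delta=t^{p-1}\partial_s,\qquad D=\partial_t+\varepsilon\delta.$$
The next lemma turns \eqref{Q zero}, which is a statement about a diagonalizable derivation, into a statement about the nilpotent derivation $D$.

\begin{lemma}\label{operators}
Let $Q\in\Z[h_1,\ldots,h_m,u,v]$ be a form of degree $r$ that satisfies \eqref{Q zero} whenever $\ov F(x^{a_1}s^{b_1}\otimes\cdots\otimes x^{a_m}s^{b_m})\neq0$. Then
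$$\ov F\circ Q(D_1,\ldots,D_m,0,0)\equiv0\pmod{\varepsilon^p}.$$
\end{lemma}

\begin{proof}
For $v\in k$, let $\xi=x\partial_t+vs\partial_s$, and define operators $\Psi_l(v)$ on $B^{\otimes m}$ by
$$\Psi=Q(\xi_1+\varepsilon\delta_1,\ldots,\xi_m+\varepsilon\delta_m,1,v)=\sum_l\Psi_l(v)\,\varepsilon^l.$$
The substitution makes sense because operators on different factors commute. The monomial $x^as^b$ is an eigenvector of $\xi$ with eigenvalue $a+bv$. The hypothesis therefore gives $\ov F\circ\Psi_0(v)=0$. We claim that
\begin{equation}\label{claim}
\ov F\circ\Psi_l(v)=0\qquad\text{for all }v\in k\text{ and }0\leq l<p.
\end{equation}

Since $\Psi_l(v)$ is a polynomial in $v$, we may assume that $v$ is not in the prime field. Let
$$\varphi=\sum_{a=0}^{p-1}\binom va t^a,\qquad X=\varphi\,\partial_s.$$
The relation $(a+1)\binom v{a+1}=(v-a)\binom va$, for $a\leq p-2$, gives
$$(1+t)\varphi'-v\varphi=c\,t^{p-1},\qquad c=(p-1-v)\binom v{p-1}\neq0.$$
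Thus $[\xi,X]=c\delta$. Also $[\delta,X]=0$. By the Leibniz rule, $[\Psi,X_\Sigma]=c\,d\Psi/d\varepsilon$, that is,
$$[\Psi_l(v),X_\Sigma]=c\,(l+1)\,\Psi_{l+1}(v).$$
If $\ov F\circ\Psi_l(v)=0$, then Lemma \ref{symbol}(a) gives
$$\ov F\circ[\Psi_l(v),X_\Sigma]=\ov F\circ\Psi_l(v)\circ X_\Sigma-X\circ\ov F\circ\Psi_l(v)=0.$$
We can divide by $c\,(l+1)$ as long as $l+1<p$, so \eqref{claim} follows by induction.

Now take $v=0$, so that $\xi=\partial_t+t\partial_t$. The operators $\partial_t$, $t\partial_t$, and $\delta$ change the degree in $t$ by $-1$, $0$, and $p-1$, respectively. Hence $\Psi_l(0)$ is a sum of homogeneous operators that change the degree in $t$ by at least $(p-1)l-(r-l)$. Equality holds only for the terms that come from $Q(h,0,0)$ and contain no factor $t\partial_t$. The sum of these terms is the coefficient of $\varepsilon^l$ in $Q(D_1,\ldots,D_m,0,0)$. Since $\ov F$ is homogeneous in $t$ by Lemma \ref{symbol}(b), it annihilates every homogeneous component of $\Psi_l(0)$ for $l<p$. This proves the lemma.
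\end{proof}

Give the variable $Y_{iab}$ the \emph{weight} $b$. The \emph{lowest form} of a nonzero element of $S$ is the sum of its terms of smallest weight. Identifying $x^as^b$ with $x^a\partial^b$, we regard the coefficient of $x^as^b$ in $\ov F$ as a multilinear element $\ov F_{ab}\in S$. Similarly, $F_{ab}\in S$ denotes the coefficient of $x^a\partial^b$ in $F$. If $W=R/k$, the index $(0,0)$ is omitted. By the definition of the symbol, all terms of $F_{ab}$ have weight at least $j+b$, and $\ov F_{ab}$ is the sum of those of weight $j+b$. In particular,
\begin{equation}\label{lowest}
\ov F_{ab}\text{ is either zero or the lowest form of }F_{ab}.
\end{equation}

\begin{proposition}\label{key}
Let $\mathfrak a\subseteq S$ be a proper multihomogeneous ideal that is also homogeneous for the cyclic grading. Assume that every nonzero $\ov F_{ab}$ is the lowest form of an element of $\mathfrak a$. Then
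$$\ov F\circ\CC_{\mathfrak a}(D_1,\ldots,D_m)\equiv0\pmod{\varepsilon^p}.$$
\end{proposition}

\begin{proof}
Let $\mathfrak b$ be the ideal spanned by the lowest forms of the elements of $\mathfrak a$. It is multihomogeneous and has the same $\Z^m$-graded Hilbert function as $\mathfrak a$. So it has the same codimension, and $\CC_{\mathfrak b}=\CC_{\mathfrak a}$. It is homogeneous for the cyclic grading and for the weight, hence for the grading in Lemma \ref{vanishing}. It contains every $\ov F_{ab}$, so the coordinate points at which $\ov F$ is nonzero lie outside its zero set. Lemmas \ref{vanishing} and \ref{operators} now give the result.
\end{proof}

We close the section by computing the powers of $D$. We have
$$D(t^as^b)=a\,t^{a-1}s^b\quad(a\geq1),\qquad D(s^b)=\varepsilon b\,t^{p-1}s^{b-1}.$$
Thus $D$ lowers $a+pb$ by one, and it contributes a factor $\varepsilon$ exactly when $b$ drops. For $0\leq a<p$ and $\nu=a+p(p-1)$, it follows that
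\begin{equation}\label{chain}
D^{\nu-1}(t^as^{p-1})\in k^\times\varepsilon^{p-1}t,\qquad D^{\nu}(t^as^{p-1})\in k^\times\varepsilon^{p-1}.
\end{equation}
The whole chain needs only the power $\varepsilon^{p-1}$, which is the highest one that Proposition \ref{key} controls.

\section{Main Theorem}\label{thm sec}

From now on $K$ is algebraically closed of characteristic $0$. For $p=2$, Theorem \ref{main} follows from the main result of \cite{KBMR}, by which the image of a noncentral multilinear polynomial is ${\rm sl}_2(K)$ or $M_2(K)$. So let $p$ be odd.

Extend the $p$-adic valuation of $\mathbb Q$ to $K$, and let $\OO$ be the valuation ring. Its residue field $k$ is algebraically closed of characteristic $p$. Reduction maps $M_p(\OO)$ onto the algebra $R$ of Section \ref{key sec}. We call a polynomial function on $M_p(K)^m$ \emph{integral} if, as a polynomial in the matrix entries, it has coefficients in $\OO$. Its reduction is then an element of $S$.

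Let
$$P=\PP(M_p(K))^m.$$
The Chow ring of $P$ is $\Z[h_1,\ldots,h_m]/(h_1^{p^2},\ldots,h_m^{p^2})$. In degrees less than $p^2$ we may therefore regard classes as polynomials. The class $[Z]$ of an irreducible subvariety is the multidegree of its multihomogeneous coordinate ring. The group $T$ of invertible diagonal matrices acts on $P$ by simultaneous conjugation.

\begin{lemma}\label{chow}
Let $\Phi\colon M_p(K)^m\to V$ be a multilinear map into a finite-dimensional vector space, and assume that its zero set $Z(\Phi)\subseteq P$ is stable under $T$. Let $V_0\subseteq V$ be a subspace of codimension $r$, where $1\leq r<p^2$, that contains no nonzero value of $\Phi$. Then
\begin{equation}\label{relation}
(h_1+\cdots+h_m)^r=\sum_Zn_Z[Z],\qquad n_Z\in\Z,
\end{equation}
where the sum runs over finitely many $T$-stable irreducible subvarieties $Z\subseteq Z(\Phi)$ of codimension $r$ in $P$.
\end{lemma}

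\begin{proof}
The map $\Phi$ induces a morphism from $P\setminus Z(\Phi)$ to $\PP(V/V_0)=\PP^{r-1}$, under which the hyperplane class pulls back to $h_1+\cdots+h_m$. Hence $(h_1+\cdots+h_m)^r$ vanishes on $P\setminus Z(\Phi)$. By the excision sequence \cite[Proposition 1.8]{Fu}, it is the class of a cycle supported on $Z(\Phi)$. Finally, if a connected solvable linear algebraic group acts on a scheme, then the Chow groups of the scheme are generated by the classes of stable subvarieties \cite[Theorem 1]{FMSS}. We apply this to the action of $T$ on $Z(\Phi)$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\Phi\colon M_p(K)^m\to V$ be a multilinear map into a finite-dimensional vector space, with $T$-stable zero set. Let $F\colon R^m\to W$ be a nonzero equivariant multilinear map, and let $1\leq r<p^2$. Assume that
\begin{enumerate}[label=(\roman*)]
\item for every nonzero $\ov F_{ab}$ there is a linear functional $\lambda$ on $V$ such that $\lambda\circ\Phi$ is integral and its reduction has lowest form $\ov F_{ab}$;
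\item $D^r\circ\ov F\not\equiv0\pmod{\varepsilon^p}$.
\end{enumerate}
Then every subspace of codimension $r$ in $V$ contains a nonzero value of $\Phi$.
\end{proposition}

\begin{proof}
Suppose not. Then \eqref{relation} holds. Let $Z$ be one of the subvarieties that occur in it, and let $\mathfrak p$ be its multihomogeneous prime ideal. Since $Z$ is $T$-stable, $\mathfrak p$ is spanned by weight vectors of $T$. In particular, it is homogeneous for the cyclic grading.

Let $\mathfrak a\subseteq S$ consist of the reductions of the integral elements of $\mathfrak p$. This ideal is multihomogeneous and homogeneous for the cyclic grading. Finitely generated torsion-free modules over a valuation ring are free. Therefore, in each multidegree, the integral elements of $\mathfrak p$ form a direct summand of the module of all integral polynomials. It follows that $\mathfrak a$ and $\mathfrak p$ have the same $\Z^m$-graded Hilbert function, and so $\CC_{\mathfrak a}=[Z]$.

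All the functions $\lambda\circ\Phi$ lie in $\mathfrak p$. By (i), Proposition \ref{key} applies to $\mathfrak a$ and gives
$$\ov F\circ[Z](D_1,\ldots,D_m)\equiv0\pmod{\varepsilon^p}.$$
Summing over $Z$ and using Lemma \ref{symbol}(a), we obtain
$$D^r\circ\ov F=\ov F\circ(D_1+\cdots+D_m)^r\equiv0\pmod{\varepsilon^p}.$$
This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi_1$ be the composite of $f$ with the projection onto $M_p(K)/KI$. It is nonzero because $f$ is noncentral. After multiplying $f$ by a nonzero scalar, which does not change its image, we may assume that $\Phi_1$ maps $M_p(\OO)^m$ into the lattice $M_p(\OO)/\OO I$ and that its reduction
$$F\colon R^m\to R/k$$
is nonzero. The coefficients of $f$ itself need not lie in $\OO$. The two equivariance identities hold for $\Phi_1$, and every invertible element of $R$ lifts to ${\rm GL}_p(\OO)$. So $F$ is equivariant.

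Every linear functional on $R/k$ lifts to the free module $M_p(\OO)/\OO I$. By \eqref{lowest}, condition (i) of Proposition \ref{criterion} holds for $\Phi=\Phi_1$, and hence also for $\Phi=f$. The zero sets of both maps are $T$-stable. By Lemma \ref{symbol}(c) we have $t^{p-2}s^{p-1}\in\im\ov F$, so \eqref{chain} gives
\begin{equation}\label{long}
D^{p^2-3}\circ\ov F\not\equiv0\pmod{\varepsilon^p}.
\end{equation}

We first prove (c). Apply Proposition \ref{criterion} with $r=p^2-3$. For $\Phi=f$, it shows that every three-dimensional subspace of $M_p(K)$ contains a nonzero value of $f$. For $\Phi=\Phi_1$, it shows that every two-dimensional subspace of $M_p(K)/KI$ contains a nonzero value of $\Phi_1$. The projection maps ${\rm sl}_p(K)$ isomorphically onto $M_p(K)/KI$, so this gives the statement for traceless $f$.

To prove (a), we distinguish two cases. First, assume that $t^{p-1}s^{p-1}\in\im\ov F$. By \eqref{chain}, condition (ii) holds with $r=p^2-2$. Hence every line through the origin in $M_p(K)/KI$ contains a nonzero value of $\Phi_1$. The image of a multilinear map is closed under multiplication by scalars, so $\Phi_1$ is surjective. Thus (a) holds with $\beta=0$.

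Second, assume that $t^{p-1}s^{p-1}\notin\im\ov F$. By Lemma \ref{symbol}(b), $\im\ov F$ lies in the span of the other monomials $t^as^b$. This is also the span of the $x^as^b$ with $(a,b)\neq(p-1,p-1)$, so $\ov F_{p-1,p-1}=0$. The trace is defined on $R/k$, and $\tr F=-F_{p-1,p-1}$. Therefore
\begin{equation}\label{heavy}
\text{all terms of $\tr F$ have weight greater than }j+p-1.
\end{equation}

Let $\Phi_2$ be the composite of $f$ with the projection onto
$$V=M_p(K)/(KI+KE).$$
Its zero set is $T$-stable because $T$ fixes $I$ and $E$. We check condition (i) for $\Phi_2$ and $F$. Suppose that $\ov F_{ab}\neq0$. Let $\lambda_{ab}$ be the functional on $R/k$ that gives the coefficient of $x^a\partial^b$, and let $c$ be its value on the reduction of $E$. Since $E$ has trace $1$, the functional $\lambda_{ab}-c\tr$ vanishes on the reductions of $I$ and $E$. So it lifts to a functional $\lambda$ on the free module $M_p(\OO)/(\OO I+\OO E)$. The function $\lambda\circ\Phi_2$ is integral, and its reduction is
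$$F_{ab}-c\tr F.$$
By \eqref{lowest} and \eqref{heavy}, the lowest form of this element is $\ov F_{ab}$, which has weight $j+b\leq j+p-1$. Thus (i) holds.

Since $\dim V=p^2-2$, the lines through the origin in $V$ have codimension $p^2-3$. By \eqref{long} and Proposition \ref{criterion}, each of them contains a nonzero value of $\Phi_2$. Hence $\Phi_2$ is surjective, which is (a).

Finally, if $f$ and $A$ are traceless, then taking the trace in (a) gives $\beta=-p\alpha$. This proves (b).
\end{proof}

The same argument proves the conjecture itself when the symbol reaches the relevant ends of the chain. For a multilinear polynomial $f$ that is not an identity of $M_p(K)$, choose a scalar multiple of $f$ that maps $M_p(\OO)^m$ into $M_p(\OO)$ and has nonzero reduction. Let $\ov f\colon B^{\otimes m}\to B$ be the symbol of this reduction. For the given valuation, it is unique up to a scalar factor.

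\begin{theorem}\label{exact}
Let $K$ be an algebraically closed field of characteristic $0$, let $p$ be an odd prime, and let $f$ be a multilinear polynomial that is not an identity of $M_p(K)$.
\begin{enumerate}[label=(\alph*)]
\item If $t^{p-1}s^{p-1}\in\im\ov f$, then $f(M_p(K))=M_p(K)$.
\item If $f$ is traceless on $M_p(K)$ and $\im\ov f\not\subseteq k$, then $f(M_p(K))={\rm sl}_p(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{criterion} with $W=R$, taking for $\Phi$ the chosen multiple of $f$ and for $F$ its reduction. Condition (i) follows from \eqref{lowest}. In case (a), take $V=M_p(K)$ and $r=p^2-1$. In case (b), take $V={\rm sl}_p(K)$ and $r=p^2-2$, and note that $t^{p-2}s^{p-1}\in\im\ov f$ by Lemma \ref{symbol}(c). In both cases condition (ii) is the second formula in \eqref{chain}, and the subspaces of codimension $r$ in $V$ are the lines through the origin.
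\end{proof}

\begin{remark}
Let $f$ be a multilinear Lie polynomial of degree $m\geq2$ with coefficients in $\OO$. Suppose that its reduction takes a nonconstant value on the Lie algebra $(B,\{\cdot,\cdot\})$. Every commutator lowers the order by at least one, so $j=m-1$, and $\ov f$ is the evaluation of this reduction with the bracket $\{\cdot,\cdot\}$. By Theorem \ref{exact}(b), $f$ is surjective on ${\rm sl}_p(K)$.

We do not know how to dispense with the hypotheses of Theorem \ref{exact}. The scalar part of $f$ may determine the whole symbol, or the trace of $f$ may be invisible in the symbol. These two possibilities account for the parameters $\alpha$ and $\beta$ in Theorem \ref{main}.
\end{remark}

\end{document}
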